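\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Per}{\mathcal P}
\newcommand{\fb}{f_{\rm bulk}}
\newcommand{\fs}{f_{\rm surf}}
\renewcommand{\d}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Sharp conditions for nonlocal thin films]{Sharp conditions for the variational limit of nonlocal thin films}
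\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convolution-type energies with $p$-growth and interaction range $\e$ on a film of thickness $\gamma$. Ansini and Tribuzio proved that their $\Gamma$-limits are local membrane energies under five assumptions on the kernels. We normalize an arbitrary sequence of kernels by its planar $p$-moment, and give two conditions that are necessary and sufficient for this conclusion. We also characterize interior compactness by a Fourier condition, for films with vertically monotone kernels and for arbitrary kernels in full dimension. In the periodic case we prove separation of scales without symmetry or convexity. It always holds when $\e\ll\gamma$, and it holds for densities that are continuous at the mid-plane when $\gamma\ll\e$.
\end{abstract}

\maketitle

\section{Introduction}

Dimension reduction replaces the energy of a thin body with an energy on its cross-section. For a local energy $\int W(\nabla v)\d x$ on $\Omega^\gamma=\omega\times(-\gamma,\gamma)$, Le Dret and Raoult \cite{LDR95} showed that the right scaling is $\gamma$ and that the limit density is $2Q\overline W$. Here $\overline W(M)=\inf_bW(M|b)$, and $Q$ denotes quasiconvexification.

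Ansini and Tribuzio \cite{AT26} introduced the nonlocal counterpart
\[
\frac1\lambda\int_{\R^d}\int_{\{x\,:\,x,\,x+\e\xi\in\Omega^\gamma\}}f_\e\Big(x,\xi,\frac{v(x+\e\xi)-v(x)}\e\Big)\d x\d\xi,\qquad \lambda=\gamma\wedge\frac{\gamma^2}\e,
\]
where $f_\e(x,\xi,z)$ is comparable to $\psi_\e(\xi)|z|^p$ up to a lower-order term. Their main theorem \cite[Theorem 4.1]{AT26} states that, up to subsequences, these energies $\Gamma$-converge as $\e,\gamma\to0$ to a functional $\int_\omega f_0(x_\alpha,\nabla v)\d x_\alpha$ with $p$-growth. It has five hypotheses. Hypothesis (H0) bounds $\psi_\e$ from below near the origin. Hypotheses (H1) and (H2) ask that $\psi_\e|\xi|^p$ be bounded in $L^1(\R^d)$ with uniformly small planar tails. Hypotheses (H3) and (H4) ask the same on every horizontal slice with $|\xi_d|<2$. The authors observe that other natural kernels need other scalings, and they leave these aside.

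\medskip

In this paper we determine when that theorem holds. To each kernel we attach a scaling $\lambda^*$, defined in \eqref{eq:lstar}, which is comparable to $\gamma\wedge\gamma^2/\e$ under (H0)--(H4). Our main result, Theorem \ref{thm:main}, states that at this scaling the integral representation holds \emph{if and only if} the kernels satisfy two conditions. Condition \eqref{L} says that interactions at a fixed planar distance disappear. Condition \eqref{N} says that the energy of an affine function cannot be removed by a small corrector depending on $x_d$. If the kernels are nonincreasing in $|\xi_\alpha|$ and $|\xi_d|$, then \eqref{N} is automatic and no other scaling is possible (Corollary \ref{cor:mono}).

Without (H0), sequences of bounded energy need not be compact. Theorem \ref{thm:comp} gives necessary and sufficient conditions for interior compactness when the kernels are nonincreasing in $|\xi_d|$. It also covers arbitrary full-dimensional kernels with bounded $p$-moment. For these it answers, for every $1<p<\infty$, a question of Davoli, Di Fratta and Pagliari \cite{DDP}.

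Sections \ref{sec:hom} and \ref{sec:sep} concern periodic densities. For $\e\ll\gamma$, separation of scales is proved in \cite[Propositions 6.2 and 6.3]{AT26} for densities that are either convex, or independent of $x_d$ and even in $\xi_d$. The removal of this symmetry is left open in \cite[Section 7.1]{AT26}. Theorem \ref{thm:zero} removes it, together with (H0). For $\gamma\ll\e$, \cite[Proposition 6.4]{AT26} treats convex densities that do not depend on the vertical variables. Theorem \ref{thm:inf} needs only continuity at the mid-plane, and Example \ref{ex:jump} shows that this hypothesis cannot simply be dropped.

Two questions are not settled here. For non-monotone kernels we do not classify the scalings much smaller than $\lambda^*$. Example \ref{ex:skin} shows that the natural guess, namely \eqref{L} and \eqref{N} with the energy of affine functions as scaling, is false. We also do not characterize compactness for films whose kernels are not monotone in $|\xi_d|$.

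\medskip

The localization method for local films goes back to \cite{BFF00}. Discrete films are studied in \cite{ABC08}, where separation of scales is also obtained under a symmetry assumption. The full-dimensional theory of convolution-type functionals is developed under (H0) in \cite{AABPT23}; see \cite{AFL26} for energies on partitions with general radial kernels.

For the convex energies of Bourgain, Brezis and Mironescu \cite{BBM01,P04} on the whole space, sharp conditions for a local limit are given in \cite{DDP,GS}. Condition \eqref{L} is modelled on them. Sufficient conditions for compactness appear in \cite{BBM01,P04b,AABPT23,GS}. Gagliardo seminorms on films are analysed for $p=2$ in \cite{BPS26}; Example \ref{ex:frac} extends the local regimes found there to all $p$ and to nonconvex densities.

We borrow several techniques. The mollification in Lemma \ref{lem:lower} is that of \cite{P04}. Lemma \ref{lem:GN} is a discrete Gagliardo--Nirenberg inequality, proved with maximal functions as in \cite{BM01,MS02}. The dyadic truncation in Theorem \ref{thm:comp} is due to Maz'ya \cite{Maz}, and the averaging in Proposition \ref{prop:FE} to De Giorgi. Theorem \ref{thm:zero} uses probability measures on blow-up profiles, in the spirit of \cite{AM01}. The sampling in Theorem \ref{thm:inf} is related to the relaxation of double integrals by Young measures \cite{Ped97}.

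\section{Setting of the problem}

\subsection{Notation}
Let $d\ge2$, $n=d-1$, $m\ge1$ and $1<p<\infty$. We write $x=(x_\alpha,x_d)\in\R^n\times\R$, $I=(-1,1)$, $Q_k=(0,k)^n$ and $\Delta_hw=w(\cdot+h)-w$. Balls centred at the origin are denoted by $B_r$, and cubes have sides parallel to the axes. The Fourier transform is unitary.

The set $\omega\subset\R^n$ is bounded, open and Lipschitz, and it contains a ball of radius $2r_0$. Functions take values in $\R^m$, except for test functions that are clearly scalar. Constants $c,C$ do not depend on the index $j$. We often omit this index, and we freely discard finitely many of its values.

\subsection{Nonlocal functionals and their scaling}
Let $\e_j,\gamma_j\to0$ and $\lambda_j>0$. For $U\subset\R^d$ put $U_\e(\xi)=\{x\in U:x+\e\xi\in U\}$. For open $A\subset\omega$ we consider
\begin{equation}\label{eq:F}
F_j(v,A)=\frac1{\lambda_j}\int_{\R^d}\int_{(A\times\gamma I)_\e(\xi)}f_j\Big(x,\xi,\frac{v(x+\e\xi)-v(x)}\e\Big)\d x\d\xi .
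\end{equation}
The densities $f_j\ge0$ are Borel functions and satisfy, with $\psi_j,\rho_j\ge0$,
\begin{equation}\label{eq:GC}
c\big(\psi_j(\xi)|z|^p-\rho_j(\xi)\big)\le f_j(x,\xi,z)\le C\big(\psi_j(\xi)|z|^p+\rho_j(\xi)\big).
\end{equation}
Averaging $f_j(x,\xi,z)$ with $f_j(x+\e\xi,-\xi,-z)$ does not change the energy, so we take $\psi_j$ and $\rho_j$ even. The scaling attached to the kernel is
\begin{equation}\label{eq:lstar}
\lambda_j^*=\gamma\,\esssup_{x\in\Omega^\gamma}\int_{\{\xi\,:\,x+\e\xi\in\Omega^\gamma\}}\psi_j(\xi)|\xi_\alpha|^p\d\xi .
\end{equation}

As in \cite{AT26}, we say that $v_j\in L^p(\Omega^{\gamma_j})$ converges to $v\in L^p(\omega)$ if $u_j(x)=v_j(x_\alpha,\gamma_jx_d)$ converges to $v(x_\alpha)$ in $L^p(\omega\times I)$. We denote by $F'(v,A)$ and $F''(v,A)$ the $\Gamma$-liminf and $\Gamma$-limsup for this convergence.

\subsection{Rescaled functionals}
Put $S=I$ and $\Omega=\omega\times S$. In terms of $u(x)=v(x_\alpha,\gamma x_d)$, the energy \eqref{eq:F} becomes
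\[
\F_j(u,A)=\iint_{(A\times S)^2}g_j\big(x,y,u(y)-u(x)\big)\d x\d y,
\]
where $g_j\ge0$ and $c(K_j|z|^p-R_j)\le g_j\le C(K_j|z|^p+R_j)$, with
\[
K_j(x,y)=\frac{\gamma^2\psi_j(\xi)}{\lambda_j\e^{d+p}},\qquad R_j(x,y)=\frac{\gamma^2\rho_j(\xi)}{\lambda_j\e^{d}},\qquad \xi=\Big(\frac{y_\alpha-x_\alpha}\e,\frac{\gamma(y_d-x_d)}\e\Big).
\]
Let $\G_j(u,A)$ be the functional with density $K_j|z|^p$, and write $\G_j(u)=\G_j(u,\omega)$.

Unless $\psi_j$ is mentioned, we only use that $K_j$ and $R_j$ are symmetric and invariant under planar translations. We write $K_j(h;s,t)$ for the value at $x=(a,s)$, $y=(a+h,t)$. We also allow $S$ to be a single point of unit mass. This is the \emph{full-dimensional case}, in any dimension $n\ge1$.

\subsection{Conditions on the kernels}
Let $\Sigma_r=\{(x,y)\in\Omega^2:|x_\alpha-y_\alpha|\ge r\}$. The lower-order terms are always assumed to satisfy
\begin{equation}\label{eq:R}
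\int_\Omega R_j(x,y)\d y\le C\quad\text{for a.e. }x,\qquad\lim_j\iint_{\Sigma_r}R_j=0\quad\text{for all }r>0.
\end{equation}
Hence $c\,\G_j(u,A)-C|A|\le\F_j(u,A)\le C(\G_j(u,A)+|A|)$. The normalization is
\begin{equation}\label{B}\tag{B}
\int_\Omega K_j(x,y)|x_\alpha-y_\alpha|^p\d y\le\Lambda\quad\text{for a.e. }x\in\Omega .
\end{equation}
For films this means $\lambda_j^*\le\Lambda\lambda_j$, so it holds automatically if $\lambda_j=\lambda_j^*\in(0,\infty)$. It gives, for a.e. $s\in S$ and all $u$ and $r$,
\begin{equation}\label{eq:Bcons}
\int_S\int_{B_{r_0}}K_j(h;s,t)|h|^p\d h\d t\le\Lambda,\qquad
\iint_{\Sigma_r}K_j|u(y)-u(x)|^p\le\frac{2^p\Lambda}{r^p}\|u\|_p^p .
\end{equation}
The \emph{locality} and \emph{non-degeneracy} conditions are
\begin{gather}
\lim_j\iint_{\Sigma_r}K_j=0\quad\text{for all }r>0,\label{L}\tag{L}\\
\liminf_j\ \inf_{|e|=1,\ \phi\in L^p(S)}\Big\{\G_j\big(e\cdot x_\alpha+\phi(x_d)\big)+\|\phi\|_p^p\Big\}>0.\label{N}\tag{N}
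\end{gather}

\begin{remark}\label{rmk:N}
Put $\Theta(k)=\inf\{\int_{\R^n}k(h)|e\cdot h+b|^p\d h:|e|=1,\ b\in\R\}$. If $k\ge c_0$ on a subset of $B_R$ of measure at least $\theta>0$, then $\Theta(k)\ge c(c_0,R,\theta)>0$. Indeed, a thin strip covers at most half of that subset. The infimum in \eqref{N} is at least $|B_{r_0}|$ times
\begin{equation}\label{eq:Theta}
\iint_{S^2}\Theta\big(\chi_{B_{r_0}}K_j(\cdot;s,t)\big)\d s\d t .
\end{equation}
For films, \eqref{eq:Theta} equals $\lambda_j^{-1}\int_\R(2\gamma-\e|\xi_d|)_+\Theta\big(\chi_{B_{r_0/\e}}\psi_j(\cdot,\xi_d)\big)\d\xi_d$.

Take $\lambda_j=\gamma\wedge\gamma^2/\e$. Then (H0) implies \eqref{N}. Only $|\xi_d|<2\gamma/\e$ contributes to the energy, so (H1) and (H3) imply \eqref{B}. By Chebyshev's inequality, (H2) and (H4) imply \eqref{L}. The assumptions on $\rho$ in \cite{AT26} give \eqref{eq:R} in the same way. Thus Theorem \ref{thm:main} contains \cite[Theorem 4.1]{AT26}.
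\end{remark}

\section{Some preliminary results}

Throughout this section we assume \eqref{B}.

\subsection{Bounds on the $\Gamma$-limits}

\begin{lemma}\label{lem:upper}
Assume \eqref{L}. If $u_j$ converges in $L^p(\Omega)$, then the pairs in $\Sigma_r$ contribute $o(1)$ to $\F_j(u_j,\omega)$, for every $r>0$. Moreover, for $v\in W^{1,p}(\omega)$ and open $A\subset\omega$,
\begin{equation}\label{eq:upper}
F''(v,A)\le C\int_A(1+|\nabla v|^p).
\end{equation}
\end{lemma}

\begin{proof}
The functions $k_j(x)=\int_{\{y:(x,y)\in\Sigma_r\}}K_j\d y$ are bounded by $\Lambda r^{-p}$ and tend to $0$ in $L^1$. The contribution of $\Sigma_r$ is at most $C\int k_j|u_j|^p+C\iint_{\Sigma_r}R_j$. This tends to $0$ because $|u_j|^p$ is equi-integrable.

Let $v\in C_c^2(\R^n)$. Outside $\Sigma_r$ we have $|v(y_\alpha)-v(x_\alpha)|\le(|\nabla v(x_\alpha)|+C_vr)|x_\alpha-y_\alpha|$. Using \eqref{B} and letting $j\to\infty$ and then $r\to0$, we get \eqref{eq:upper}. The general case follows by density and the lower semicontinuity of $F''$.
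\end{proof}

For $r\le r_0$, $M\in\R^{m\times n}$ and $\phi\in L^p(S)$ we set
\[
H_j^r(M,\phi)=\iint_{S^2}\int_{B_r}K_j(h;s,t)|Mh+\phi(t)-\phi(s)|^p\d h\d s\d t .
\]

\begin{lemma}\label{lem:lower}
Let $\kappa>0$. Suppose that for every $r\le r_0$ there is $C_r$ such that, for large $j$,
\begin{equation}\label{eq:kappa}
\kappa|M|^p\le H_j^r(M,\phi)+C_r\|\phi\|_p^p\quad\text{for all }M,\phi .
\end{equation}
If $u_j\to v(x_\alpha)$ in $L^p(\Omega)$ and $A\subset\omega$ is open, then
\[
\liminf_j\G_j(u_j,A)\ge\kappa\int_A|\nabla v|^p,
\]
where the right-hand side is $+\infty$ if $v\notin W^{1,p}(A)$. Conditions \eqref{L} and \eqref{N} imply \eqref{eq:kappa} for some $\kappa$.
\end{lemma}

\begin{proof}
Let $A''\Subset A'\Subset A$. Let $w_j$ and $w$ be the planar mollifications of $u_j$ and $v$ at a scale $\sigma<\dist(A',\partial A)$. Jensen's inequality and translation invariance give $\G_j(w_j,A')\le\G_j(u_j,A)$. The functions $\beta_j(t)=\|w_j(\cdot,t)-w\|_{C^1(A')}$ tend to $0$ in $L^p(S)$.

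For $a\in A''$ put $\phi_{j,a}(t)=w_j(a,t)-w(a)$. If $|h|<r<\dist(A'',\partial A')$, then
\[
\big|w_j(a+h,t)-w_j(a,s)-\nabla w(a)h-\phi_{j,a}(t)+\phi_{j,a}(s)\big|\le(\beta_j(t)+C_\sigma r)|h| .
\]
Minkowski's inequality and \eqref{eq:Bcons} yield
\[
\Big(\int_{A''}H_j^r(\nabla w(a),\phi_{j,a})\d a\Big)^{1/p}\le\G_j(u_j,A)^{1/p}+C\|\beta_j+C_\sigma r\|_p .
\]
We apply \eqref{eq:kappa}, note that $|\phi_{j,a}|\le\beta_j$, and let $j\to\infty$ and then $r\to0$. This gives $\kappa\int_{A''}|\nabla w|^p\le\liminf_j\G_j(u_j,A)$. Since $p>1$, the claim follows as $\sigma\to0$ and $A''\uparrow A$.

Now assume \eqref{L} and \eqref{N}. By homogeneity and \eqref{eq:Bcons}, for $e\in\R^n$, scalar $\phi$ and large $j$,
\[
c|e|^p\le\G_j(e\cdot x_\alpha+\phi)+\|\phi\|_p^p\le|\omega|H_j^r(e,\phi)+C|e|^p\iint_{\Sigma_r}K_j+C_r\|\phi\|_p^p .
\]
By \eqref{L}, the middle term can be absorbed on the left. Applying the result to the longest row of $M$ gives \eqref{eq:kappa}.
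\end{proof}

\subsection{Strong $L^p$-compactness}
We call $(\F_j)$ \emph{locally equi-coercive} if the following holds along every subsequence of indices. Whenever $\|u_j\|_p+\F_j(u_j,\omega)$ is bounded, a further subsequence converges in $L^p(A\times S)$, for all $A\Subset\omega$, to a function independent of $x_d$.

Put $\mu_j(h)=\chi_{B_{r_0}}(h)\iint_{S^2}K_j(h;s,t)\d s\d t$ and
\[
m_j(R)=\inf_\sigma\int_{\R^n}\mu_j(h)\Big(\int|e^{ik\cdot h}-1|^2\d\sigma(k)\Big)^{p/2}\d h,
\]
where $\sigma$ ranges over the probability measures on $\{|k|\ge R\}$. For $p\le2$, concavity gives the simpler formula
\[
m_j(R)=\inf_{|k|\ge R}\int_{\R^n}\mu_j(h)|e^{ik\cdot h}-1|^p\d h .
\]
The \emph{planar} and \emph{vertical} conditions are
\begin{gather}
\lim_{R\to\infty}\liminf_jm_j(R)=+\infty,\label{P}\tag{P}\\
\lim_j\G_j(x_d)=+\infty .\label{V}\tag{V}
\end{gather}
Two lemmas prepare the characterization. The first one makes the Fourier transform usable for $p<2$.

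\begin{lemma}\label{lem:GN}
Let $1<p<2$ and let $z\in L^p(\R^n)$ satisfy $|z|\le1$. Then, for every $h\in\R^n$,
\[
\int_{\R^n}|e^{ik\cdot h}-1|^p|\hat z(k)|^2\d k\le C_p\|\Delta_hz\|_p^p .
\]
\end{lemma}

\begin{proof}
Let $0<|\theta|\le\pi$. For $1\le l\le\pi/|\theta|$ we have $|e^{il\theta}-1|\ge2l|\theta|/\pi$. Summing over these $l$ gives
\[
|e^{i\theta}-1|^p\le C\sum_{l\ge1}l^{-1-p}|e^{il\theta}-1|^2,
\]
and by periodicity this holds for all $\theta$. By Plancherel's theorem, the integral in the statement is at most $C\int\sum_ll^{-1-p}|\Delta_{lh}z|^2\d x$.

Let $\mathcal M(x)=\sup_l\frac1l\sum_{i=0}^{l-1}|\Delta_hz(x+ih)|$. Then $\mathcal M\le2$ and $|\Delta_{lh}z|\le2\wedge l\mathcal M$. Since $p<2$, we have $\sum_ll^{-1-p}(2\wedge l\mathcal M)^2\le C\mathcal M^p$. Since $p>1$, the maximal ergodic inequality gives $\|\mathcal M\|_p\le\frac p{p-1}\|\Delta_hz\|_p$.
\end{proof}

\begin{lemma}\label{lem:split}
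Let $u\in L^p(\R^n\times I)$ have vertical mean $w$. For $h\in\R^n$ and $0<b\le2$,
\[
b\|\Delta_hw\|_p^p+b^{1+p}\|u-w\|_p^p\le C\iint_{\{s,t\in I\,:\,|t-s|<b\}}\|u(\cdot+h,t)-u(\cdot,s)\|_p^p\d s\d t .
\]
\end{lemma}

\begin{proof}
Call the last integral $D$. Divide $I$ into $N=\lceil4/b\rceil$ equal intervals $J_i$, whose length lies in $[b/3,b/2]$. Let $u_i$ be the mean of $u$ over $J_i$. By Jensen's inequality,
\[
\sum_{|i-i'|\le1}\int_{J_i}\|u(\cdot,s)-u_{i'}(\cdot+h)\|_p^p\d s\le\frac{3D}b,
\]
and hence $\sum_{|i-i'|\le1}\|u_i-u_{i'}(\cdot+h)\|_p^p\le9D/b^2$. The terms with $i=i'$ give $\|\Delta_hw\|_p^p\le\frac1N\sum_i\|\Delta_hu_i\|_p^p\le CD/b$.

The triangle inequality gives $\sum_i\int_{J_i}\|u(\cdot,s)-u_i\|_p^p\d s\le CD/b$ and $\sum_i\|u_{i+1}-u_i\|_p^p\le CD/b^2$. The latter implies $\|u_i-w\|_p^p\le CN^{p-1}D/b^2\le CD/b^{1+p}$, and the estimate follows.
\end{proof}

\begin{theorem}\label{thm:comp}
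Assume \eqref{B}.
\begin{enumerate}
\item[(a)] In the full-dimensional case, $(\F_j)$ is locally equi-coercive if and only if \eqref{P} holds.
\item[(b)] For a film such that $\psi_j(\xi_\alpha,\cdot)$ is a nonincreasing function of $|\xi_d|$, $(\F_j)$ is locally equi-coercive if and only if \eqref{P} and \eqref{V} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
We may take $\F_j=\G_j$ and $m=1$. Write $\mathcal E_j(w)=\int\mu_j(h)\|\Delta_hw\|_p^p\d h$.

\emph{Step 1: necessity.} If \eqref{V} fails, then $u_j=x_d$ is a counterexample. If \eqref{P} fails, then $m_j(\varrho_j)\le C$ along a subsequence, for some $\varrho_j\to\infty$. Almost optimal measures $\sigma_j$ can be chosen with finite support. To see this, restrict to a large ball, renormalize and discretize, using $|e^{ik\cdot h}-e^{ik'\cdot h}|\le|k-k'||h|$ and \eqref{eq:Bcons}.

Write $\sigma_j=\sum_l\pi_l\delta_{k_l}$. With independent standard Gaussian variables $X_l,Y_l$, set
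\[
w_j(a)=\sum_l\sqrt{\pi_l}\big(X_l\cos(k_l\cdot a)+Y_l\sin(k_l\cdot a)\big).
\]
Then $w_j(a)$ is a standard Gaussian, and $\Delta_hw_j(a)$ is a centred Gaussian with variance $\int|e^{ik\cdot h}-1|^2\d\sigma_j$. By \eqref{eq:Bcons}, $\E\big(\|w_j\|_{L^p(\omega)}^p+\G_j(w_j)\big)\le C$.

Fix a ball $A\Subset\omega$. The variable $\int_A|w_j|$ has mean $\sqrt{2/\pi}\,|A|$ and second moment at most $|A|^2$. By the Paley--Zygmund inequality, it exceeds some $c>0$ with probability at least $c$. Let $(\varphi_i)$ be dense in $L^{p'}(\omega)$ and put $Z_j=\sum_i2^{-i}(1\wedge|\int_\omega w_j\varphi_i|)$. By the Riemann--Lebesgue lemma, $\E(\int_\omega w_j\varphi_i)^2\to0$, so $\E Z_j\to0$.

Markov's inequality now provides realizations with bounded norm and energy, with $\int_A|w_j|\ge c$ and with $Z_j\to0$. They converge weakly to $0$, and no subsequence converges strongly on $A$.

\emph{Step 2: reduction to the plane.} Let $\|u_j\|_p+\G_j(u_j)\le C$. Fix $\zeta\in C_c^\infty(\omega)$ and extend $\tilde u_j=\zeta u_j$ by zero. We use the product rule for $|h|<\dist(\operatorname{spt}\zeta,\partial\omega)$, and the $L^p$ bound for the other $h$. With \eqref{eq:Bcons}, this gives
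\[
\int_{B_{r_0}}\iint_{S^2}K_j(h;s,t)\|\tilde u_j(\cdot+h,t)-\tilde u_j(\cdot,s)\|_p^p\d s\d t\d h\le C .
\]
In case (a) this says that $\mathcal E_j(w_j)\le C$ for $w_j=\tilde u_j$.

In case (b), let $w_j$ be the vertical mean of $\tilde u_j$. Write $K_j(h;s,t)=\int_{(0,2]}\chi_{\{|t-s|<b\}}\d\nu_{j,h}(b)$ and integrate Lemma \ref{lem:split}. We obtain
\[
\mathcal E_j(w_j)+\|\tilde u_j-w_j\|_p^p\int_{B_{r_0}}\iint_{I^2}K_j(h;s,t)|t-s|^p\d s\d t\d h\le C .
\]
The last integral diverges by \eqref{V} and \eqref{eq:Bcons}, so $\|\tilde u_j-w_j\|_p\to0$. By a diagonal argument in $\zeta$, it remains in both cases to prove that $(w_j)$ is relatively compact in $L^p(\R^n)$.

\emph{Step 3: high frequencies.} Let $|z|\le1$, $V=|\{z\ne0\}|<\infty$ and $\theta=1\wedge\frac2p$. We claim that
\begin{equation}\label{eq:high}
Y:=\int_{|k|\ge R}|\hat z|^2\d k\le CV^{1-\theta}\Big(\frac{\mathcal E_j(z)}{m_j(R)}\Big)^\theta .
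\end{equation}
For $p<2$, multiply the inequality of Lemma \ref{lem:GN} by $\mu_j(h)$ and integrate. For $p\ge2$, test $m_j(R)$ with $\sigma=Y^{-1}\chi_{\{|k|\ge R\}}|\hat z|^2\d k$. Plancherel's theorem and H\"older's inequality then give
\[
m_j(R)Y^{p/2}\le\int\mu_j\|\Delta_hz\|_2^p\d h\le(2V)^{p/2-1}\mathcal E_j(z).
\]

Truncation decreases $\mathcal E_j$. By \eqref{eq:high}, \eqref{P} and the Riesz--Kolmogorov theorem, the truncations of $w_j$ at any fixed level are relatively compact in $L^2$, and hence in $L^p$.

\emph{Step 4: equi-integrability.} Put $z_l=(2^{-l}|w_j|-1)_+\wedge1$ and $V_l=|\{|w_j|>2^l\}|$. Then
\[
\sum_l2^{lp}V_l\le C,\qquad\sum_l2^{lp}\mathcal E_j(z_l)\le\mathcal E_j(w_j)\le C .
\]
There is $l(R)$, independent of $j$, such that for $l\ge l(R)$
\[
\int_{B_R}|\hat z_l|^2\le|B_R|\,V_l\,\|z_l\|_2^2\le\tfrac12\|z_l\|_2^2 .
\]
For these $l$, \eqref{eq:high} gives $V_{l+1}\le\|z_l\|_2^2\le CV_l^{1-\theta}(\mathcal E_j(z_l)/m_j(R))^\theta$. We multiply by $2^{lp}$, sum, and use H\"older's inequality to find
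\[
\int_{\{|w_j|>2^{l(R)+1}\}}|w_j|^p\le Cm_j(R)^{-\theta}.
\]
By \eqref{P}, the sequence $|w_j|^p$ is equi-integrable. Together with Step 3, this proves compactness.
\end{proof}

\section{Compactness and integral representation}

\begin{definition}
The sequence $(F_j)$ has property (IR) if every subsequence has a further subsequence with the following property. There is a Carath\'eodory function $f_0:\omega\times\R^{m\times n}\to[0,\infty)$, quasiconvex in $M$, with $c|M|^p-C\le f_0(x_\alpha,M)\le C(1+|M|^p)$, such that for every Lipschitz open set $A\subset\omega$
\[
\Gamma\text{-}\lim_jF_j(v,A)=\begin{cases}\displaystyle\int_Af_0(x_\alpha,\nabla v)\d x_\alpha&\text{if }v\in W^{1,p}(A),\\+\infty&\text{otherwise.}\end{cases}
\]
\end{definition}

\begin{theorem}\label{thm:main}
Assume \eqref{B}; for instance, let $\lambda_j=\lambda_j^*\in(0,\infty)$. Then $(F_j)$ has property {\rm(IR)} if and only if \eqref{L} and \eqref{N} hold.
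\end{theorem}

In particular, (IR) depends only on the kernels and not on the densities. The proof of sufficiency rests on the following fundamental estimate, which needs no extension operator and no lower bound on the kernels.

\begin{proposition}\label{prop:FE}
Assume \eqref{B} and \eqref{L}. Let $A'\Subset A$ and $B$ be open subsets of $\omega$. Let $u_j,u_j'\to v$ in $L^p(\Omega)$, with $\F_j(u_j,A)+\F_j(u'_j,B)$ bounded. For every $\eta>0$ there are $w_j\to v$, equal to $u_j'$ outside $A\times S$, such that for large $j$
\[
\F_j(w_j,A'\cup B)\le\F_j(u_j,A)+\F_j(u_j',B)+\eta .
\]
\end{proposition}

\begin{proof}
Fix $N$, and put $r=\dist(A',\R^n\setminus A)/(3N+3)$ and $D(x)=\dist(x_\alpha,A')$. For $1\le i\le N$ let
\[
\varphi_i=(3i+1-D/r)_+\wedge1,\qquad w^i_j=\varphi_iu_j+(1-\varphi_i)u_j' .
\]
By Lemma \ref{lem:upper}, the pairs in $\Sigma_r$ contribute $o(1)$ to the energy of $w_j^i$. Consider the other pairs $(x,y)$ over $A'\cup B$.

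If $D(x)\le(3i-1)r$, both points lie over $A$, and $w_j^i=u_j$ at both. If $D(x)\ge(3i+2)r$, both lie over $B$, and $w_j^i=u_j'$ at both. Otherwise both lie over $A\cap B$, and
\[
|w^i_j(y)-w^i_j(x)|\le|u_j(y)-u_j(x)|+|u'_j(y)-u'_j(x)|+\frac{|x_\alpha-y_\alpha|}r|u_j(x)-u_j'(x)| .
\]
The sets of pairs of this third kind are disjoint for different $i$. By \eqref{B}, the sum over $i$ of their energies is at most
\[
C\big(\G_j(u_j,A)+\G_j(u_j',B)+1\big)+Cr^{-p}\|u_j-u_j'\|_p^p\le C+o(1),
\]
with $C$ independent of $N$. We take $N$ large and, for each $j$, the index $i$ with the least such energy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: sufficiency.} Let $\mathcal R$ be the countable family of finite unions of open rational cubes that are compactly contained in $\omega$. By the compactness of $\Gamma$-convergence, we may assume that $F'(\cdot,A)=F''(\cdot,A)$ for all $A\in\mathcal R$.

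Let $v\in W^{1,p}(\omega)$, let $A$ be open and let $H\subset A$ be compact. Choose an open set $A'$ and $A_1\in\mathcal R$ with $H\subset A'\Subset A_1\Subset A$. Proposition \ref{prop:FE} with $B=A\setminus H$, and \eqref{eq:upper}, give
\[
F''(v,A)\le F'(v,A_1)+C\int_{A\setminus H}(1+|\nabla v|^p).
\]
Letting $H\uparrow A$, we see that $F(v,A):=F'(v,A)=F''(v,A)$ for all open $A$, and that $F(v,\cdot)$ is inner regular. It is then subadditive by Proposition \ref{prop:FE}. It is superadditive on disjoint sets because $g_j\ge0$. By the De Giorgi--Letta criterion, it is the restriction of a Borel measure.

The functional $F$ is also local, invariant under the addition of constants, lower semicontinuous in $L^p$, and bounded as in \eqref{eq:upper}. By the Buttazzo--Dal Maso theorem \cite[Theorem 9.1]{BD98}, a functional on $W^{1,p}(\omega)$ with these properties equals $\int_Af_0(x_\alpha,\nabla v)$. Here $f_0$ is a Carath\'eodory function with $0\le f_0\le C(1+|M|^p)$, and lower semicontinuity makes it quasiconvex.

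Lemma \ref{lem:lower} gives the lower bound on $f_0$, and shows that $F'(v,A)=+\infty$ if $v\notin W^{1,p}(A)$. If $A$ is Lipschitz and $v\in W^{1,p}(A)$, we extend $v$ to $W^{1,p}(\omega)$ and use locality.

\emph{Step 2: necessity of \eqref{L}.} It suffices to argue along a subsequence for which the representation holds. Let $A,B\Subset\omega$ be balls at distance $r>0$, and let $\mathbf e\in\R^m$ be a unit vector. For $\tau>0$, the function $v=\tau\chi_B\mathbf e$ has zero gradient on $A\cup B$. A recovery sequence $u_j$ therefore satisfies $\limsup_j\G_j(u_j,A\cup B)\le C$, with $C$ independent of $\tau$. By \eqref{eq:Bcons},
\[
\tau\Big(\iint_{(A\times S)\times(B\times S)}K_j\Big)^{1/p}\le\G_j(u_j,A\cup B)^{1/p}+C_r\|u_j-v\|_p .
\]
Since $\tau$ is arbitrary, the integral on the left tends to $0$.

Now fix any $r>0$ and $\omega'\Subset\omega$. Finitely many such products cover the part of $\Sigma_r$ lying over $\omega'\times\omega'$. By \eqref{B}, the integral of $K_j$ over the rest of $\Sigma_r$ is at most $Cr^{-p}|\omega\setminus\omega'|$. This proves \eqref{L}.

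\emph{Step 3: necessity of \eqref{N}.} Suppose that \eqref{N} fails. Along a subsequence there are unit vectors $e_j\to e$ and $\phi_j\to0$ in $L^p(S)$ with $\G_j(e_j\cdot x_\alpha+\phi_j)\to0$. Multiplying these functions by $\tau\mathbf e$, we get $F''(\tau(e\cdot x_\alpha)\mathbf e,\omega)\le C$ for all $\tau$. This contradicts the lower bound on $f_0$.
\end{proof}

For monotone kernels the normalization \eqref{B} need not be assumed.

\begin{corollary}\label{cor:mono}
Let $\psi_j$ depend only on $|\xi_\alpha|$ and $|\xi_d|$ and be nonincreasing in each, with $0<\lambda_j^*<\infty$. Let $\lambda_j>0$ be arbitrary. Then {\rm(IR)} holds if and only if $c\lambda_j^*\le\lambda_j\le C\lambda_j^*$ and \eqref{L} holds.
\end{corollary}

\begin{proof}
Let $K_j^*$, $\mu_j^*$ and $\G_j^*$ correspond to the scaling $\lambda_j^*$. By monotonicity and a dilation,
\[
1\le\int_{-2}^2\int_{B_{\operatorname{diam}\omega}}K_j^*(h;0,t)|h|^p\d h\d t\le C\int\mu_j^*(h)|h|^p\d h,
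\]
where $K_j^*$ is defined for all $t$ by its formula. For a radial $k$ the optimal $b$ in $\Theta(k)$ is $0$, so $\Theta(k)=c\int k|h|^p$. Hence $K_j^*$ satisfies \eqref{N} by Remark \ref{rmk:N}. By Theorem \ref{thm:main}, it only remains to show that (IR) forces $\lambda_j$ to be comparable to $\lambda_j^*$.

If $\lambda_j/\lambda_j^*\to\infty$ along a subsequence, then $F''(\tau x_1\mathbf e,\omega)\le C$ for all $\tau$, which is impossible.

If $\lambda_j/\lambda_j^*\to0$ along a subsequence, a recovery sequence gives $u_j\to x_1$ with $\G_j^*(u_j)\to0$. By \eqref{eq:Bcons}, $\iint_{\Sigma_r}K_j^*|x_1-y_1|^p\to0$ for all $r$. Radial symmetry gives $\int_{|h|>r}\mu_j^*\to0$, and monotonicity then gives \eqref{L} for $K_j^*$. Now $\G_j^*(u_j)\to0$ contradicts Lemma \ref{lem:lower}.
\end{proof}

\section{Periodic homogenization: interaction of scales}\label{sec:hom}

Let $X=\R^n\times S$. We consider densities of the form
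\[
g_j(x,y,z)=\e^{-n}\,\mathsf f_j\big((x_\alpha/\e,x_d),(y_\alpha/\e,y_d),z/\e\big),
\]
where $\mathsf f_j$ is invariant under simultaneous translations of $x$ and $y$ by $\Z^n$. We assume that $\mathsf f_j$ satisfies the growth condition with kernels $\mathsf k_j,\mathsf r_j$ in place of $K_j,R_j$. We put
\[
\Upsilon_j(R)=\esssup_{s\in S}\int_S\int_{|h|\ge R}\big(\mathsf k_j(h;s,t)|h|^p+\mathsf r_j(h;s,t)\big)\d h\d t
\]
and require that
\begin{equation}\label{eq:tails}
\sup_j\Upsilon_j(0)<\infty,\qquad\Upsilon_j(r/\e_j)\to0\quad\text{for all }r>0 .
\end{equation}
This implies \eqref{eq:R}, \eqref{B} and \eqref{L}.

Let $\Per_M$ be the set of functions $U$ on $X$ such that, for some integer $k$, $U-Mx_\alpha$ is $k\Z^n$-periodic and belongs to $L^p(Q_k\times S)$. For such $U$ we set
\[
P_j(U)=k^{-n}\int_{Q_k\times S}\int_X\mathsf f_j\big(x,y,U(y)-U(x)\big)\d y\d x .
\]

\begin{lemma}\label{lem:cell}
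Assume \eqref{eq:tails}. For every $M$ and every cube $Q\subset\omega$,
\[
\liminf_j\inf_{\Per_M}P_j\le\frac{F'(Mx_\alpha,Q)}{|Q|}\le\frac{F''(Mx_\alpha,Q)}{|Q|}\le\inf_{U\in\Per_M}\limsup_jP_j(U).
\]
\end{lemma}

\begin{proof}
Given $U\in\Per_M$, the functions $u_j=\e U(x_\alpha/\e,x_d)$ converge to $Mx_\alpha$. Covering $Q$ with period cells gives $\F_j(u_j,Q)\le(|Q|+o(1))P_j(U)$. This proves the last inequality.

For the first one, pass to a subsequence and take $u_j\to Mx_\alpha$ with $\F_j(u_j,Q)\to F'(Mx_\alpha,Q)$. Fix $\eta>0$. Apply Proposition \ref{prop:FE} with $u_j'=Mx_\alpha$ and $B=Q\setminus H$, where $H\subset A'\Subset A\Subset Q$ is compact and $|Q\setminus H|$ is small. We get $w_j\to Mx_\alpha$, equal to $Mx_\alpha$ outside $A\times S$, with $\F_j(w_j,Q)\le F'(Mx_\alpha,Q)+\eta$ for large $j$.

Let $Q^j\subset Q$ be the largest concentric cube whose side is a multiple of $\e$. Extend $w_j-Mx_\alpha$ periodically from $Q^j$, and let $U_j=\e^{-1}w_j(\e x_\alpha,x_d)\in\Per_M$. Then $|Q^j|P_j(U_j)$ is at most $\F_j(w_j,Q)$ plus the energy of the pairs with $x_\alpha\in Q^j$ and $y_\alpha\notin Q^j$.

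Take $r<\frac12\dist(A,\partial Q)$. If such a pair has planar distance less than $r$, both points are within $r$ of $\partial Q^j$, where $w_j=Mx_\alpha$. These pairs contribute at most $Cr\Upsilon_j(0)$. By periodicity, the others contribute at most
\[
C\Upsilon_j(r/\e)\big(1+r^{-p}\|w_j-Mx_\alpha\|^p_{L^p(Q^j\times S)}\big)=o(1).
\]
We conclude by letting $j\to\infty$, $r\to0$ and $\eta\to0$.
\end{proof}

In the rest of the paper, $f\ge0$ is a fixed Borel function satisfying \eqref{eq:GC} with fixed $\psi$ and $\rho$.

\begin{theorem}\label{thm:hom}
{\rm(a)} Let $f:\R^n\times\R^n\times\R^m\to[0,\infty)$ be $\Z^n$-periodic in $x$, with $0<\int\psi|\xi|^p<\infty$ and $\rho\in L^1$. Then, on every bounded Lipschitz open set $A\subset\R^n$, the functionals
\[
E_\e(u,A)=\int_{\R^n}\int_{A_\e(\xi)}f\Big(\frac x\e,\xi,\frac{u(x+\e\xi)-u(x)}\e\Big)\d x\d\xi
\]
$\Gamma$-converge in $L^p(A)$ to $\int_Af_{\rm hom}(\nabla u)$, with domain $W^{1,p}(A)$, where
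\[
f_{\rm hom}(M)=\inf_{U\in\Per_M}k^{-n}\int_{\R^n}\int_{Q_k}f\big(x,\xi,U(x+\xi)-U(x)\big)\d x\d\xi .
\]

{\rm(b)} Consider a film with $\e/\gamma\equiv\delta\in(0,\infty)$, $\lambda_j=\gamma/(\delta\vee1)$ and $f_j=f(x_\alpha/\e,x_d/\gamma,\xi,z)$, where $f$ is $\Z^n$-periodic in $x_\alpha$. Assume that $\psi|\xi_\alpha|^p$ and $\rho$ are integrable on the slab $\{|\xi_d|<2/\delta\}$, and that $\psi$ does not vanish a.e. there. Then $F_j(\cdot,\omega)$ $\Gamma$-converges to $\int_\omega f^\delta_{\rm hom}(\nabla v)$, with domain $W^{1,p}(\omega)$, where
\[
f^\delta_{\rm hom}(M)=\inf_{U\in\Per_M}\frac{\delta\vee1}{k^n}\int_{\R^d}\int_{Q_k\times I_\delta(\xi_d)}f\big(x,\xi,U(x_\alpha+\xi_\alpha,x_d+\delta\xi_d)-U(x)\big)\d x\d\xi .
\]
\end{theorem}

\begin{proof}
In both cases $\mathsf f_j$ does not depend on $j$. It equals $f(x,y-x,z)$ in (a), and $\frac{\delta\vee1}\delta f(x,(y_\alpha-x_\alpha,(y_d-x_d)/\delta),z)$ in (b). Condition \eqref{eq:tails} follows from integrability, and \eqref{N} from Remark \ref{rmk:N}. So Theorem \ref{thm:main} applies.

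By Lemma \ref{lem:cell}, the mean of $f_0(\cdot,M)$ over every cube is the stated infimum. Hence $f_0$ depends neither on $x_\alpha$ nor on the subsequence, and the whole sequence converges.
\end{proof}

Part (b) is the convergence result of \cite[Theorem 5.1]{AT26} without (H0), (H3) and (H4). Part (a) is that of \cite[Theorem 6.1]{AABPT23} without (H0).

\section{Periodic homogenization: separation of scales}\label{sec:sep}

We now take $f_j=f(x/\e,\xi,z)$, with $f$ $\Z^d$-periodic in $x$. We shall use Steinhaus' observation twice. If a kernel does not vanish a.e., there are a bounded set $Z$ and $c_0,r_1>0$ such that
\begin{equation}\label{eq:St}
\text{the kernel is at least $c_0$ on $Z$},\qquad|Z\cap(Z+\zeta)|\ge|Z|/2>0\quad\text{for }|\zeta|\le r_1 .
\end{equation}

We begin with the regime $\e\ll\gamma$. Let $E_\e$ and $\fb$ be the functional and the limit density of Theorem \ref{thm:hom}(a) in dimension $d$.

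\begin{theorem}\label{thm:zero}
Assume that $0<\int\psi|\xi|^p<\infty$ and $\rho\in L^1(\R^d)$. Let $\e_j/\gamma_j\to0$ and $\lambda_j=\gamma_j$. Then $F_j(\cdot,\omega)$ $\Gamma$-converges to
\[
2\int_\omega Q\overline{\fb}(\nabla v)\d x_\alpha,\qquad v\in W^{1,p}(\omega).
\]
\end{theorem}

By Theorem \ref{thm:hom}(a) and \cite{LDR95}, this is the iterated $\Gamma$-limit in which $\e\to0$ first and $\gamma\to0$ afterwards.

\begin{proof}
Put $W=Q\overline{\fb}$ and $\delta=\e/\gamma$. Conditions \eqref{eq:R}, \eqref{B} and \eqref{L} follow from integrability, and \eqref{N} from Remark \ref{rmk:N}. Let $f_0$ be a limit density given by Theorem \ref{thm:main}. We show that, for every cube $Q\subset\omega$ and every $M$,
\begin{equation}\label{eq:two}
2|Q|\,W(M)\le\int_Qf_0(x_\alpha,M)\d x_\alpha\le2|Q|\,\overline{\fb}(M).
\end{equation}
Since $f_0$ is quasiconvex, this implies $f_0=2W$.

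\emph{Step 1: upper bound.} Let $U$ be a competitor for $\fb(M|b)$, with period $k$. The functions $v_j=\e U(x/\e)$ converge to $Mx_\alpha$. The set $Q\times\gamma I$ is covered by $(2\gamma|Q|+o(\gamma))(\e k)^{-d}$ period cells. So $\limsup_jF_j(v_j,Q)$ is at most $2|Q|$ times the cell energy of $U$. It remains to minimize over $U$ and $b$.

\emph{Step 2: blow-up at the scale of the thickness.} Let $v_j\to Mx_\alpha$, and pass to a subsequence along which $F_j(v_j,Q)\to\ell<\infty$. Fix a closed cube $Q'\subset Q$. Let $D=(-\frac12,\frac12)^n\times I$, and let $D'\Subset D$ be an open box. For $a\in Q'$ and $y\in D$ define
\[
V_{j,a}(y)=\gamma^{-1}v_j\big((a,0)+\gamma y\big)-c_{j,a},\qquad e_j(a)=\gamma^{-d}E_\e\big(v_j,(a,0)+\gamma D\big),
\]
where $c_{j,a}$ is chosen so that $V_{j,a}$ has mean zero on $D'$. By Fubini's theorem,
\begin{equation}\label{eq:ej}
\int_{Q'}e_j(a)\d a\le F_j(v_j,Q).
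\end{equation}
Let $\vartheta\in[0,1)^d$ be congruent to $(a,0)/\e$ modulo $\Z^d$. A change of variables gives $e_j(a)=E_\delta(V_{j,a}(\cdot-\delta\vartheta),D+\delta\vartheta)$. The translations $\delta\vartheta$ tend to $0$. Applying Theorem \ref{thm:hom}(a) on boxes compactly contained in $D'$, we obtain
\begin{equation}\label{eq:liminf}
V_{j,a_j}\to V\text{ in }L^p(D')\quad\Longrightarrow\quad\liminf_je_j(a_j)\ge\int_{D'}\fb(\nabla V),
\end{equation}
where the integral is $+\infty$ if $V\notin W^{1,p}(D')$.

\emph{Step 3: tightness.} Write $V=V_{j,a}$ and use \eqref{eq:St} for $\psi$. If $|\zeta|\le r_1$ and $\xi\in Z\cap(Z+\zeta)$, then $y$ and $y+\delta\zeta$ both interact with $y+\delta\xi$. Averaging the triangle inequality over these $\xi$ gives, for large $j$,
\[
\int_{D'}|\Delta_{\delta\zeta}V|^p\le C\delta^p(1+e_j(a)).
\]
Since $D'$ is convex, we may chain such steps. This gives, for every $h\in\R^d$,
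\[
\int_{D'\cap(D'-h)}|\Delta_hV|^p\le C(|h|+\delta)^p(1+e_j(a)).
\]
Divide $D'$ into $N^d$ equal boxes, and let $\Pi_NV$ be the function of the means of $V$ on them. By Jensen's inequality,
\begin{equation}\label{eq:Pi}
\|V-\Pi_NV\|_{L^p(D')}^p\le C(N^{-1}+\delta)^p(1+e_j(a)).
\end{equation}
For $N=1$ this bounds $\|V\|^p_{L^p(D')}$. For fixed $j$, the map $a\mapsto V_{j,a}$ is continuous on $Q'$. Hence, for each $L$, the set of all $V_{j,a}$ with $e_j(a)\le L$ is relatively compact in $L^p(D')$.

Let $a$ be uniformly distributed on $Q'$. By \eqref{eq:ej} and Markov's inequality, the laws of $(a,V_{j,a})$ are tight. By the theorems of Prokhorov and Skorokhod, along a subsequence there are uniformly distributed random points $a_j$ and a random function $V$ such that $V_{j,a_j}\to V$ almost surely. Fatou's lemma, \eqref{eq:ej} and \eqref{eq:liminf} give
\begin{equation}\label{eq:Fatou}
\ell\ge|Q'|\,\E\int_{D'}\fb(\nabla V)\ge|Q'|\,\E\int_{D'}W(\nabla_\alpha V).
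\end{equation}
In particular, $\E\int_{D'}|\nabla V|^p<\infty$.

\emph{Step 4: Jensen's inequality.} Let $\varphi\in C_c^\infty(D')$ have integral $1$, and set $w_j(a)=\int\varphi(y)\,v_j((a,0)+\gamma y)\d y$. Then $w_j\to Ma$ in $L^p(Q')$, and
\[
\nabla w_j(a)=-\int_{D'}V_{j,a}\otimes\nabla_\alpha\varphi\d y .
\]
By \eqref{eq:ej} and \eqref{eq:Pi}, $w_j$ is bounded in $W^{1,p}(Q')$. The law of $\nabla w_j$ converges to the law of $\int\varphi\,\nabla_\alpha V$. The latter is therefore the average over $Q'$ of a Young measure $(\nu_a)$ generated by a subsequence of $\nabla w_j$.

The theorem of Kinderlehrer and Pedregal \cite{KP94} states that, if $w_j\rightharpoonup w$ in $W^{1,p}$, then $\langle\nu_a,W\rangle\ge W(\nabla w(a))$ a.e., for every quasiconvex $W$ with $0\le W\le C(1+|\cdot|^p)$. Thus
\[
\E\,W\Big(\int\varphi\,\nabla_\alpha V\Big)\ge W(M).
\]
Take for $\varphi$ a mollifier centred at $y\in D''\Subset D'$, integrate in $y$, and let its radius tend to $0$. Dominated convergence gives $\E\int_{D''}W(\nabla_\alpha V)\ge|D''|W(M)$. By \eqref{eq:Fatou}, $\ell\ge|Q'||D''|W(M)$. We let $|Q'|\uparrow|Q|$ and $|D''|\uparrow2$ to complete the proof of \eqref{eq:two}.
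\end{proof}

We turn to the regime $\gamma\ll\e$. Let $f^0,\psi^0,\rho^0$ be the restrictions of $f,\psi,\rho$ to $x_d=\xi_d=0$. We assume that $\psi^0$ does not vanish a.e. As in (H3) and (H4), we also assume that
\begin{equation}\label{eq:slices}
\sup_{|\xi_d|<2}\int_{|\xi_\alpha|\ge R}(\psi|\xi_\alpha|^p+\rho)\d\xi_\alpha\quad\text{is finite for $R=0$ and vanishes as $R\to\infty$.}
\end{equation}
We call $f$ \emph{continuous at the mid-plane} if there are Borel functions $\mathsf a,\mathsf b\ge0$ with
\begin{equation}\label{eq:cont}
\begin{gathered}
|f(x,\xi,z)-f^0(x_\alpha,\xi_\alpha,z)|\le\mathsf a(x_d,\xi)|z|^p+\mathsf b(x_d,\xi),\\
\eta(T):=\sup_{|x_d|,|\xi_d|\le2T}\int_{\R^n}\big(\mathsf a\,(1+|\xi_\alpha|^p)+\mathsf b\big)\d\xi_\alpha\to0\quad\text{as }T\to0 .
\end{gathered}
\end{equation}
Let $\fs$ be the limit density of Theorem \ref{thm:hom}(a) for $f^0$, in dimension $n$.

\begin{theorem}\label{thm:inf}
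Under these assumptions, let $\gamma_j/\e_j\to0$ and $\lambda_j=\gamma_j^2/\e_j$. Then $F_j(\cdot,\omega)$ $\Gamma$-converges to
\[
4\int_\omega\fs(\nabla v)\d x_\alpha,\qquad v\in W^{1,p}(\omega).
\]
This is also the iterated $\Gamma$-limit in which $\gamma\to0$ first and $\e\to0$ afterwards.
\end{theorem}

\begin{proof}
With $T=\gamma/\e$, we are in the setting of Section \ref{sec:hom} for
\[
\mathsf f_j(x,y,z)=f\big((x_\alpha,Tx_d),(y_\alpha-x_\alpha,T(y_d-x_d)),z\big).
\]
Condition \eqref{eq:tails} follows from \eqref{eq:slices}. Letting $|z|\to\infty$ in \eqref{eq:cont} gives $c\psi^0(\xi_\alpha)\le C\psi(\xi)+\mathsf a(0,\xi)$. So, for small $\xi_d$, the function $\psi(\cdot,\xi_d)$ is uniformly bounded below on half of the set $Z$ that \eqref{eq:St} provides for $\psi^0$. By Remark \ref{rmk:N}, \eqref{N} holds, and Theorem \ref{thm:main} applies.

Let $P^0$ be the cell energy on $\R^n\times I$ for the density $\mathsf f^0=f^0(x_\alpha,y_\alpha-x_\alpha,z)$.

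\emph{Step 1: the limit density is $\inf_{\Per_M}P^0$.} Let $U\in\Per_M$, and let $\|\cdot\|$ be the $L^p$ norm on $Q_k$ for the normalized measure. Put
\[
\mathsf d(\zeta)^p=\iint_{I^2}\|U(\cdot+\zeta,t)-U(\cdot,s)\|^p\d s\d t .
\]
The function $\mathsf d$ is even and locally bounded. It is subadditive, as one sees by inserting a third level and using Minkowski's inequality. So $N=\sup_\zeta\mathsf d(\zeta)^p/(1+|\zeta|^p)$ is finite.

The growth condition gives $\int\psi^0\mathsf d^p\le C(1+P^0(U))$. We average $\mathsf d(\zeta)\le\mathsf d(\xi)+\mathsf d(\xi-\zeta)$ over $\xi\in Z\cap(Z+\zeta)$ and then use subadditivity. This gives $N\le C(1+P^0(U))$.

Let $\bar U$ be the vertical mean of $U$, and let $q(s)=\|U(\cdot,s)-\bar U\|$. By Jensen's inequality,
\[
\|U(\cdot+\zeta,t)-U(\cdot,s)\|\le q(t)+q(s)+\mathsf d(\zeta),\qquad\int_Iq^p\le\mathsf d(0)^p .
\]
By \eqref{eq:cont}, the cell integral of $|\mathsf f_j-\mathsf f^0|$ along $U$ is at most $C\eta(T)(1+N)$. Therefore, uniformly in $U$,
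\[
(1-C\eta(T))(1+P^0(U))\le1+P_j(U)\le(1+C\eta(T))(1+P^0(U)).
\]
The claim follows from Lemma \ref{lem:cell}.

\emph{Step 2: $\inf_{\Per_M}P^0=4\fs(M)$.} Functions independent of $x_d$ give the inequality $\le$. Conversely, let $P^0(U)<\infty$. Divide $Q_k$ into cubes of side $1/L$, and assign to them independent levels, uniformly distributed in $I$. Extend this assignment periodically to a random function $t(a)$ on $\R^n$. Then $w(a)=U(a,t(a))$ is almost surely a competitor for $\fs(M)$.

If $a$ and $a+\zeta$ lie in cubes that are not congruent modulo $k\Z^n$, their levels are independent. These pairs contribute at most $\frac14P^0(U)$ to the expected cell energy of $w$.

For the other pairs the two levels agree, and $\zeta$ belongs to $Z_L=\{\dist(\cdot,k\Z^n)\le\sqrt n/L\}$. By the triangle inequality and $\mathsf d(0)\le2\mathsf d(\zeta)$,
\[
\int_I\|U(\cdot+\zeta,s)-U(\cdot,s)\|^p\d s\le C\mathsf d(\zeta)^p .
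\]
These pairs thus contribute at most $C\int_{Z_L}(\psi^0\mathsf d^p+\rho^0)$. This tends to $0$ as $L\to\infty$, because $Z_L$ decreases to a null set. Hence $\fs(M)\le\frac14P^0(U)$.

\emph{Step 3: the iterated limit.} Fix $\e$, and let $\F_\e^0$ be the rescaled functional with density $\mathsf f^0$. By \eqref{eq:cont}, the rescaled energy differs from $\F^0_\e(u)$ by at most $C_\e\eta(\gamma/\e)(1+\|u\|_p^p)$. So the $\Gamma$-limit as $\gamma\to0$ is the lower semicontinuous envelope of $\F_\e^0$ in $L^p(\Omega)$, restricted to functions of $x_\alpha$.

Relaxation does not change $\Gamma$-limits, and restricting the sequences can only increase them. Hence the $\Gamma$-liminf of these functionals as $\e\to0$ is at least the $\Gamma$-limit of $\F_\e^0$, which is $4\int\fs$ by Steps 1 and 2. On the other hand, they are bounded above by $4E_\e$ for the density $f^0$, which has the same $\Gamma$-limit.
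\end{proof}

\section{Examples}

\subsection{Fractional kernels}

\begin{example}\label{ex:frac}
Let $\e_j=\gamma_j$ and $\psi_j=|\xi|^{-d-s_jp}$, with $s_j\in(0,1)$, and put $\beta_j=p(1-s_j)$. Splitting \eqref{eq:lstar} at $|\xi_\alpha|=1$, we find that $\lambda_j^*$ is comparable to $\gamma\big(1/\beta_j+\int_1^{1/\gamma}t^{\beta_j-2}\d t\big)$. So $\G_j$ is comparable to the $p$-th power of the Gagliardo seminorm on $\Omega^\gamma$ divided by
\[
\mathsf s_j=\frac{\gamma^{1+\beta_j}}{\beta_j}+\gamma^2\int_\gamma^1t^{\beta_j-2}\d t .
\]
On $\Sigma_r$ the kernel $K_j$ is comparable to $\gamma^2/\mathsf s_j$. This tends to $0$ exactly when $\limsup_j\beta_j\le1$.

By Corollary \ref{cor:mono}, some scaling gives (IR) if and only if $\liminf_js_j\ge1-1/p$. In that case (IR) holds for all densities satisfying \eqref{eq:GC} and \eqref{eq:R}. For $p=2$ we recover the threshold $1/2$ and the scalings $\gamma^{3-2s}$ and $\gamma^2|\log\gamma|$ of \cite{BPS26}.
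\end{example}

\subsection{The role of the assumptions}
The first example shows that the corrector in \eqref{N} cannot be omitted.

\begin{example}
Let $d=2$ and $\e=\gamma=\lambda_j$. Let $\psi_j=\eta_j^{-2}$ on the two discs of radius $\eta_j\to0$ centred at $\pm(1,1)$, and $\psi_j=0$ elsewhere. Then \eqref{B} and \eqref{L} hold, and $\G_j(x_1)\to2\pi|\omega|$. However, $\G_j(x_1-\gamma x_2)\le C\eta_j^p$. So \eqref{N} fails, and with it (IR).
\end{example}

The next example shows that the supremum in \eqref{eq:lstar} cannot be replaced by a mean.

\begin{example}\label{ex:skin}
Let $d=p=2$, $m=1$ and $\omega=(0,1)$. Consider $\F_j=\G_j$ with
\[
K_j(h;s,t)=\e^{-3}\chi_{\{|h|<\e\}}\Big(\e^{-3}\chi_{\{|t-s|<\e^3\}}+\e^{-2}\chi_{\{|t-s|>2-\e\}}+\e\Big),
\]
and split $\G_j=\G_j^1+\G_j^2+\G_j^3$ accordingly. Then $\G_j(x_1)$ is bounded and \eqref{L} holds. Condition \eqref{N} holds by Remark \ref{rmk:N}. We show that (IR) fails.

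Let $A=(a,a+\ell)$. On $A\times I$, take $u_j=x_1$ where $|x_2|<1-\e$, and $u_j=a$ elsewhere. Then $\G_j^1\le\frac83\ell+o(1)$, $\G_j^2=0$ and $\G_j^3\le C\ell^3+o(1)$. Under (IR), dividing $\omega$ into short intervals would give $F'(x_1,\omega)\le\frac83$ along a subsequence.

Now let $u_j\to x_1$ be arbitrary. The first kernel satisfies \eqref{B} and is even in $h$, so $H_j^r(M,\phi)\ge H_j^r(M,0)$ for it. Lemma \ref{lem:lower} gives $\liminf_j\G_j^1(u_j)\ge\frac83$.

Suppose that $(\G_j^2+\G_j^3)(u_j)\to0$ along a subsequence. Let $\bar u_j$ and $w_j^\pm$ be the vertical means of $u_j$ over $I$ and over $\pm(1-\e/2,1)$. By Jensen's inequality,
\[
\frac1\e\iint_{|a-b|<\e}|w_j^\pm(a)-\bar u_j(b)|^2\to0,\qquad\frac1{\e^3}\iint_{|a-b|<\e}|w_j^+(a)-w_j^-(b)|^2\to0 .
\]
The first limit gives $w_j^\pm\to x_1$ in $L^2(\omega)$. The second then contradicts Lemma \ref{lem:lower}, applied to the kernel $\e^{-3}\chi_{\{|h|<\e\}}\chi_{\{st<0\}}$ and to the function equal to $w_j^\pm$ for $\pm x_2>0$. Hence $F'(x_1,\omega)>\frac83$ along every subsequence, and (IR) fails.
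\end{example}

Finally, separation of scales for $\gamma\ll\e$ can fail without \eqref{eq:cont}, even for convex homogeneous densities satisfying (H0)--(H4).

\begin{example}\label{ex:jump}
Let $m=1$, $p=2$, $\lambda_j=\gamma^2/\e$ and $f=\chi_{B_1\times I}(\xi)\,|z-\operatorname{sign}\xi_d|^2$. For $2\gamma<\e$, the density
\[
\mathsf f_j=\chi_{B_1}(y_\alpha-x_\alpha)\,|z-\operatorname{sign}(y_d-x_d)|^2
\]
does not depend on $j$. By Theorem \ref{thm:main} and Lemma \ref{lem:cell}, the joint limit exists. Testing with $U=Mx_\alpha+x_d$ shows that its density is at most $4\int_{B_1}(|M\zeta|^2+\frac13)\d\zeta$.

For fixed $\e$, the rescaled energy is continuous on $L^2(\Omega)$ and independent of small $\gamma$. Its $\Gamma$-limit as $\gamma\to0$ is therefore the planar energy with density $4\chi_{B_1}(\zeta)(|z|^2+1)$. By Theorem \ref{thm:hom}(a) and Jensen's inequality, the iterated limit has density $4\int_{B_1}(|M\zeta|^2+1)\d\zeta$, which is strictly larger.
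\end{example}

\begin{thebibliography}{99}

\bibitem{AM01} G. Alberti and S. M\"uller. A new approach to variational problems with multiple scales. \emph{Comm. Pure Appl. Math.} 54 (2001), 761--825.

\bibitem{AABPT23} R. Alicandro, N. Ansini, A. Braides, A. Piatnitski and A. Tribuzio. \emph{A Variational Theory of Convolution-Type Functionals}. Springer, 2023.

\bibitem{ABC08} R. Alicandro, A. Braides and M. Cicalese. Continuum limits of discrete thin films with superlinear growth densities. \emph{Calc. Var. Partial Differential Equations} 33 (2008), 267--297.

\bibitem{AFL26} R. Alicandro, G. Fusco and C. Leone. Nonlocal-to-local variational limits of energies on partitions. arXiv:2610.23389.

\bibitem{AT26} N. Ansini and A. Tribuzio. Multiscale analysis and homogenization of nonlocal thin films. arXiv:2605.05988.

\bibitem{BBM01} J. Bourgain, H. Brezis and P. Mironescu. Another look at Sobolev spaces. In \emph{Optimal Control and Partial Differential Equations}, IOS Press, 2001, 439--455.

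\bibitem{BD98} A. Braides and A. Defranceschi. \emph{Homogenization of Multiple Integrals}. Oxford University Press, 1998.

\bibitem{BFF00} A. Braides, I. Fonseca and G. Francfort. 3D-2D asymptotic analysis for inhomogeneous thin films. \emph{Indiana Univ. Math. J.} 49 (2000), 1367--1404.

\bibitem{BPS26} A. Braides, A. Pinamonti and M. Solci. Dimension reduction of fractional Sobolev seminorms on thin domains. arXiv:2603.13968.

\bibitem{BM01} H. Brezis and P. Mironescu. Gagliardo--Nirenberg, composition and products in fractional Sobolev spaces. \emph{J. Evol. Equ.} 1 (2001), 387--404.

\bibitem{DDP} E. Davoli, G. Di Fratta and V. Pagliari. Sharp conditions for the validity of the Bourgain--Brezis--Mironescu formula. arXiv:2302.05653.

\bibitem{GS} L. Gennaioli and G. Stefani. Sharp conditions for the BBM formula and asymptotics of heat content-type energies. arXiv:2502.14655.

\bibitem{KP94} D. Kinderlehrer and P. Pedregal. Gradient Young measures generated by sequences in Sobolev spaces. \emph{J. Geom. Anal.} 4 (1994), 59--90.

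\bibitem{LDR95} H. Le Dret and A. Raoult. The nonlinear membrane model as variational limit of nonlinear three-dimensional elasticity. \emph{J. Math. Pures Appl.} 74 (1995), 549--578.

\bibitem{Maz} V. Maz'ya. \emph{Sobolev Spaces}. Springer, 1985.

\bibitem{MS02} V. Maz'ya and T. Shaposhnikova. On the Brezis and Mironescu conjecture concerning a Gagliardo--Nirenberg inequality for fractional Sobolev norms. \emph{J. Math. Pures Appl.} 81 (2002), 877--884.

\bibitem{Ped97} P. Pedregal. Nonlocal variational principles. \emph{Nonlinear Anal.} 29 (1997), 1379--1392.

\bibitem{P04} A. C. Ponce. A new approach to Sobolev spaces and connections to $\Gamma$-convergence. \emph{Calc. Var. Partial Differential Equations} 19 (2004), 229--255.

\bibitem{P04b} A. C. Ponce. An estimate in the spirit of Poincar\'e's inequality. \emph{J. Eur. Math. Soc.} 6 (2004), 1--15.

\end{thebibliography}

\end{document}
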